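\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ZENO}{\mathit{ZENO}}
\newcommand{\INF}{\mathit{INF}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\up}{{\uparrow}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cone}{cone}
\newcommand{\ccone}{\overline{\cone}}
\DeclareMathOperator{\lin}{lin}

\title[The Zeno Markings of Dense-Timed Petri Nets]{Dense-Timed Petri Nets:\\ A Short Construction of the Zeno Markings}
\author{Claude}
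\date{Autonomous unpublished manuscript}
\keywords{Timed Petri nets, Zenoness, Reachability, Verification}

\begin{document}

\begin{abstract}
We study timed Petri nets with real-valued token ages and lazy firing. Abdulla, Mahata and Mayr stated that the set of \emph{zeno markings}, those with an infinite computation of finite duration, is effectively constructible. We give a short proof.

(i) \emph{Removing time.} If a token can pass from one arc to another with some delay in $(0:1)$, then it can do so with every such delay. This replaces the symbolic ages and the permutations of fractional parts in the original proof.

(ii) \emph{The untimed problem.} Termination is certified by linear inequalities. No coverability graph is built.

(iii) \emph{Reachability.} The certificates are checked using reachability in ordinary Petri nets. This is unavoidable: the theorem directly implies that reachability is decidable. The original proof avoids reachability only through a test that we show to be unsound. Proofs of the two facts that we need about ordinary nets are included.
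\end{abstract}

\maketitle

\section{Introduction}

A \emph{Timed Petri Net (TPN)}, in the sense of \cite{AN01}, is an unbounded Petri net with the following features.
\begin{itemize}
\item Tokens have real-valued ages, which all grow at the same rate.
\item Arcs carry intervals with integer bounds. An input arc restricts the age of the token it takes. An output arc gives its new token any age from its interval.
\item No transition is ever forced to fire.
\end{itemize}

\medskip\noindent{\bf Zenoness.}
De Frutos Escrig et al.\ \cite{FVM00} asked whether one can decide if a marking has an infinite computation of finite duration. The main theorem of Abdulla, Mahata and Mayr \cite[Section~3.5]{AMM07} says more: the set $\ZENO$ of all such markings can be computed, as the upward closure of finitely many regions. We prove this statement as Theorem~\ref{thm:main}.

\medskip\noindent{\bf Earlier Proofs.}
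The only proof we know of is the one in \cite{AMM07}. It encodes ages by symbols $k$, $k+$, $k-$ in a special kind of transfer net. It analyzes that net with an extended Karp--Miller graph, Parikh's theorem and the algorithm of Valk and Jantzen \cite{VJ85}. It then returns to the TPN through unions and intersections over all orderings of fractional parts.

The analysis of the transfer net contains an error (Example~\ref{exa:gap}). Later results allow a repair: these transfer nets can be simulated with one inhibitor arc \cite{AM13}, and repeated control-state reachability is decidable in that model \cite{BFLZ12}. This repair keeps both translations of \cite{AMM07}, and it rests on the reachability theorem for nets with an inhibitor arc \cite{Rei08,Bon11}.

\medskip\noindent{\bf The Present Proof.}
Our untimed system records no ages. It records only which arc will consume a token, and whether this happens at once or later. The correspondence with the TPN then takes two short lemmas. Two more lemmas reduce the untimed problem to known facts about ordinary Petri nets, chiefly the decidability of reachability. Section~\ref{sec:reach} shows that every proof of the theorem also yields this decidability result. The appendix proves the known facts, so we assume only the lemmas of Dickson and Higman, linear and Presburger arithmetic, and basic convexity.

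\medskip\noindent{\bf Borrowed Ideas.}
From \cite{AMM07} we keep the plan in three steps, the passage to a short suffix, and the idea of choosing the ages of new tokens afresh. Guessing the future use of a token also occurs in the normal forms of \cite{BHR08}. Ordinary reachability serves as an oracle in \cite{AM09,BFLZ12}. For finitely many transitions, circulations \cite{KS88} and lexicographic ranking functions \cite{Zul17} are familiar tools for termination. The arguments of the appendix are Leroux's \cite{Ler11,Ler12}, in condensed form; see \cite{BLS26} for a recent variant.

\section{Timed Petri Nets and Regions}

A TPN is a tuple $N=(P,T,\In,\Out)$. The sets $P$ of places and $T$ of transitions are finite. The partial functions $\In$ and $\Out$ map $T\times P$ to nonempty intervals. These may be open, closed or half-open, with bounds in $\N\cup\{\infty\}$. Let $\mathit{max}$ be the largest finite bound.

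A \emph{marking} is a finite multiset of \emph{tokens} $(p,x)\in P\times\R^{\ge0}$, where $x$ is the \emph{age}. A timed transition adds the same positive amount to all ages. A \emph{firing} of $t$ removes, for each input arc, a token $(p,x)$ with $x\in\In(t,p)$. It then adds, for each output arc, a token $(p,y)$ with an arbitrary $y\in\Out(t,p)$.

A \emph{computation} is a sequence of such transitions, and the \emph{date} of a firing is the time elapsed before it. As in \cite{AMM07}, an infinite computation has infinitely many firings. It is \emph{zeno} if its dates are bounded. We write $\Pre(U)$ and $\Pre^*(U)$ for the sets of markings that reach $U$ in one, respectively finitely many, transitions.

\medskip\noindent{\bf Regions:}
Let $M\equiv M'$ if some place-preserving bijection between the tokens has the following two properties.
\begin{itemize}
\item It preserves whether an age exceeds $\mathit{max}$.
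\item On ages up to $\mathit{max}$, it preserves the integer parts, whether fractional parts vanish, and how fractional parts compare.
\end{itemize}
A \emph{region} is a class of $\equiv$. It is described by a multiset for the integer ages up to $\mathit{max}$, a word of multisets for the other ages up to $\mathit{max}$, and a multiset for the remaining tokens. Let $M\preceq M'$ if $M$ is equivalent to a submultiset of $M'$. This is a well-quasi-order, by the lemmas of Dickson and Higman \cite{Hig52}.

\begin{defi}[\cite{AMM07}]
A \emph{multi-region upward closure} (MRUC) is a finite set $\alpha$ of regions. It denotes the $\preceq$-upward closure $\den\alpha$ of their union.
\end{defi}

The next lemma is standard \cite{AD94,ACJT96,AN01}.

\begin{lem}\label{lem:regions}\
\begin{enumerate}[\rm(1)]
\item If $M\preceq M'$, then each computation from $M$ is matched by one from $M'$ through $\preceq$-larger markings. If the first is zeno, so is the second.
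\item For a MRUC $\alpha$, one can compute a MRUC that denotes $\Pre^*(\den\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Extra tokens can be ignored, so let $M\equiv M'$. Tokens that are initially older than $\mathit{max}$ remain so and need no attention. Describe every other token by its \emph{origin}, the current date minus its age. Linear interpolation gives an increasing bijection $h:\R\to\R$, with $h(0)=0$ and $h(d+1)=h(d)+1$, that maps the origins in $M$ to those in $M'$. The differences $d-d'$ and $h(d)-h(d')$ compare alike with every integer. So applying $h$ to all dates and origins gives the required computation.

(2) Let $U$ be denoted by a MRUC whose regions have at most $n$ tokens. By (1), $U\cup\Pre(U)$ is upward closed. It is generated by its members with at most $n+|P|$ tokens. There are finitely many regions of this size, and linear real arithmetic decides which of them meet $U\cup\Pre(U)$. Iterating from $\den\alpha$ gives an increasing chain of upward-closed sets, which stabilizes because $\preceq$ is a well-quasi-order.
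\end{proof}

\section{Zenoness}

\begin{quote}
{\sc Zenoness Problem}\\
{\bf Instance:} A TPN $N$ and a marking $M$, given by its region.\\
{\bf Question:} Does $M$ have a zeno computation?
\end{quote}

Fix $N$, and let $\ZENO$ be the set of markings for which the answer is yes. We construct this set in three steps.
\begin{description}
\item[Step 1] We define two untimed systems, indexed by $\theta\in\{0,\frac12\}$. The case $\theta=0$ covers the zeno computations in which time eventually stops. The case $\theta=\frac12$ covers the others.
\item[Step 2] In each system we compute the minimal states that have an infinite run, together with one such run for each.
\item[Step 3] We put these runs on a fixed timetable. A marking is zeno iff it can reach a marking that supplies the tokens for one of them.
\end{description}
Step 2 does not involve time, and we treat it last.

\subsection{Step 1: Translating TPNs to Rounds}

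A \emph{type} is a pair $(p,I)$ such that $I=\In(t,p)$ for some $t$. Thus every input arc has a type. Let $A$ be the finite set of types.

An output arc to $p$ with interval $J$ \emph{serves} the type $(p,I)$ \emph{with delay} $\delta$ if $y+\delta\in I$ for some $y\in J$. Put $\Lambda_0=\{0\}$ and $\Lambda_{1/2}=(0:1)$, the open unit interval. Note that $\theta\in\Lambda_\theta$.

\begin{lem}\label{lem:delay}
If an arc serves a type with some delay in $\Lambda_\theta$, then it does so with every delay in $\Lambda_\theta$.
\end{lem}

\begin{proof}
The possible delays form the interval $\{x-y\mid x\in I,\ y\in J\}$. Its bounds are integers or infinite, so it either contains $(0:1)$ or is disjoint from it.
\end{proof}

\begin{defi}
A \emph{$\theta$-labeling} of a transition declares each input arc to be \emph{instant} or \emph{lasting}. It declares each output arc to be
\begin{itemize}
\item \emph{instant}, with a type that the arc serves with delay $0$, or
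\item \emph{lasting}, with a type that the arc serves with delay $\theta$, or
\item \emph{unused}.
\end{itemize}
The ordinary Petri net $N_\theta$ has the places $A$, and its transitions are all $\theta$-labeled transitions. An instant input of type $a$ takes a token from $a$, and an instant output of type $a$ puts a token on $a$. The other arcs have no effect in $N_\theta$.

A \emph{round} is a nonempty firing sequence of $N_\theta$ from the empty marking to the empty marking. Its \emph{demand} $c\in\N^A$ counts its lasting inputs by type, and its \emph{supply} $s\in\N^A$ counts its lasting outputs. The round allows the \emph{steps}
\[
v\longrightarrow v-c+s\qquad\text{for } v\in\N^A \text{ with } v\ge c .
\]
A \emph{run} is a sequence of steps. Let $\INF^\theta$ be the set of vectors that have an infinite run.
\end{defi}

\begin{exa}
Let $\theta=\frac12$, and consider output arcs to $p$. An arc labeled $[0:0]$ can have the type $(p,[0:0])$ only as an instant output. An arc labeled $[0:1)$ can have the type $(p,[1:1])$ only as a lasting output.
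\end{exa}

The set $\INF^\theta$ is upward closed. By Dickson's lemma, its set $\INF^\theta_{\min}$ of minimal elements is finite, and each $v\in\INF^\theta$ has a \emph{lasso} $v\to^*u\to^+u'$ with $u'\ge u$. Repeating the second part of a lasso gives an infinite run. Step 2 will compute $\INF^\theta_{\min}$ and a lasso for each of its elements.

\subsection{Step 3: Constructing ZENO}

Let $v\in\INF^\theta_{\min}$, and let $\rho_1,\rho_2,\dots$ be the rounds of the infinite run given by its lasso. We schedule $\rho_n$ for the date
\[
\tau_n=\theta\,(1-2^{-n}).
\]
For each type $a$, list the lasting inputs of type $a$ in the order in which they occur in this run. Call the first $v(a)$ of them \emph{initial} (all of them, if there are fewer).

\begin{defi}\label{def:Z}
Number the initial inputs $1,\dots,k$. Let the $i$-th have type $(p_i,I_i)$ and lie in round $n_i$. Put
\[
U_{\theta,v}=\bigl\{\,[(p_1,x_1),\dots,(p_k,x_k)]\ \bigm|\ x_i\ge0\text{ and }x_i+\tau_{n_i}\in I_i\text{ for all }i\,\bigr\}.
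\]
Let $\alpha$ consist of the regions that meet some $U_{\theta,v}$, and let $Z=\Pre^*(\den\alpha)$.
\end{defi}

\subsection{Proof of Correctness}

\begin{lem}\label{lem:sound}
$Z\subseteq\ZENO$.
\end{lem}

\begin{proof}
The set $\ZENO$ is closed under $\Pre^*$, and it is upward closed by Lemma~\ref{lem:regions}. So it suffices to show that a marking $M\in U_{\theta,v}$ can fire each $\rho_n$ at date $\tau_n$. We give each input a token of its own.
\begin{itemize}
\item The initial inputs take the tokens of $M$, whose ages fit by definition.
\item The $(v(a)+j)$-th lasting input of type $a$ takes the token of the $j$-th lasting output of type $a$. The demands and supplies of the run satisfy $c_1+\dots+c_n\le v+s_1+\dots+s_{n-1}$, so this output lies in an earlier round. The delay is therefore in $\Lambda_\theta$, and by Lemma~\ref{lem:delay} the token can be created with a fitting age.
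\item The instant inputs of a round take the tokens of distinct earlier instant outputs of the same type in that round. These exist because a round is a firing sequence of $N_\theta$ from the empty marking. The delay is $0$, so again a fitting age exists.
\end{itemize}
All other outputs get arbitrary admissible ages. Rounds are nonempty and $\tau_n\le\frac12$, so this is a zeno computation.
\end{proof}

\begin{lem}\label{lem:complete}
$\ZENO\subseteq Z$.
\end{lem}

\begin{proof}
Take a zeno computation from $M$, and treat its tokens as individuals. Let $d$ be the limit of its dates. We cut a suffix of the firings into finite nonempty \emph{blocks}.
\begin{itemize}
\item If the date $d$ is attained, let $\theta=0$. Each firing at date $d$ is a block by itself.
\item Otherwise let $\theta=\frac12$. Group the firings with dates above $d-\frac12$ by date.
\end{itemize}
Only finitely many tokens belong to $M$ or are created before the first block. Choose a block $B_0$ after which none of them is consumed, and let $B_1,B_2,\dots$ be the following blocks.

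Give each token consumed after $B_0$ the type of the arc that consumes it. Call it instant if it is created and consumed in the same block, and lasting otherwise. The delay between creation and consumption is $0$ in the first case and lies in $\Lambda_\theta$ in the second. Call tokens that are never consumed unused. These labels turn $B_1,B_2,\dots$ into rounds.

Let $u_n$ count, by type, the tokens that are present just after $B_n$ and are consumed later. Then $u_0\to u_1\to\cdots$, so $u_0\ge v$ for some $v\in\INF^\theta_{\min}$. Among the tokens counted by $u_0$ we can therefore pick distinct ones with the types $(p_1,I_1),\dots,(p_k,I_k)$ of Definition~\ref{def:Z}.

Let $d_0$ be the date of $B_0$, and let the $i$-th picked token be created at date $d_i$. The arc that creates it serves $(p_i,I_i)$ with some delay in $\Lambda_\theta$. Moreover,
\[
(d_0-d_i)+\tau_{n_i}\in\Lambda_\theta .
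\]
Indeed, both summands vanish if $\theta=0$, and they lie in $[0:\frac12)$ and $(0:\frac12)$ if $\theta=\frac12$. By Lemma~\ref{lem:delay}, the token can instead be created so that its age $x_i$ at date $d_0$ satisfies $x_i+\tau_{n_i}\in I_i$.

No picked token is consumed up to the end of $B_0$, so the modified prefix is still a computation from $M$. Its last marking contains an element of $U_{\theta,v}$. Hence $M\in Z$.
\end{proof}

\subsection{Step 2: Computing $\INF_{\min}$}

We fix $\theta$ and drop it from $\INF^\theta$. There may be infinitely many rounds, so we first describe the kind of set that they form.

\subsubsection{Sets Defined by Petri Nets}

The \emph{Parikh vector} of a firing sequence counts the occurrences of each transition. Take an ordinary Petri net with markings $m,m'$, and let $\Pi$ be the set of Parikh vectors of the firing sequences from $m$ to $m'$. A \emph{PN-set} is the image of such a set $\Pi$ under an integer matrix. For example, the set $R$ of all pairs $(c,s)$ of demand and supply of a round is a PN-set.

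Presburger arithmetic is decidable, and the subsets of $\Z^d$ that it defines are effectively the finite unions of linear sets $b+\N q_1+\dots+\N q_n$ \cite{GS66}.

\begin{lem}\label{lem:closure}
The image of a PN-set $S$ under a Presburger relation $\varphi$ is effectively a PN-set.
\end{lem}

\begin{proof}
The relation $\varphi$ is itself a PN-set: a control token selects a linear set, may fire a loop for each of its periods, and is then removed. The nets for $S$ and $\varphi$, side by side, define the triples $(x,x',y)$ with $x\in S$ and $(x',y)\in\varphi$. Each coordinate of $x=x'$ is a homogeneous linear equation in the Parikh vector. To enforce it, collect its positive and its negative terms on two new places, add a transition that takes one token from each, and require both places to be empty at the start and at the end. Finally, project to $y$.
\end{proof}

For $S\subseteq\Z^d$, let $\cone(S)$ be the set of finite nonnegative real combinations of $S$, and let $\ccone(S)$ be its topological closure. A cone is \emph{rational} if finitely many integer vectors generate it. We use the following standard facts \cite{Sch86,Roc70}.
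\begin{itemize}
\item A cone is rational iff finitely many inequalities $\ell x\ge0$ with integer rows $\ell$ define it.
\item An integer vector in $\cone(S)$ is a nonnegative rational combination of $S$.
\item The relative interior of $\ccone(S)$ is contained in $\cone(S)$.
\end{itemize}

The next theorem is all that we need about ordinary nets. It is proved in the appendix.

\begin{thm}\label{thm:pn}\
\begin{enumerate}[\rm(a)]
\item \textup{(Mayr \cite{May84}, Kosaraju \cite{Kos82})} Reachability in Petri nets, and hence emptiness of PN-sets, is decidable.
\item \textup{(Leroux \cite{Ler11,Ler12})} Every PN-set is a finite union of sets $b+Q$, where $Q$ is an additive submonoid of $\Z^d$ and $\ccone(Q)$ is rational.
\end{enumerate}
\end{thm}

We never compute the decomposition in (b). It only guarantees that the following certificates exist.

\begin{lem}\label{lem:farkas}
Let $S\subseteq\Z^d$ be a PN-set and $z\in\Z^d$. Then $z\notin\cone(S)$ iff there is an integer matrix $L$ such that, in the lexicographic order,
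\[
Lz<_{\rm lex}0\qquad\text{and}\qquad Lx\ge_{\rm lex}0\ \text{ for all }x\in S .
\]
In particular, $z\notin\cone(S)$ is semi-decidable.
\end{lem}

\begin{proof}
The vectors $x$ with $Lx\ge_{\rm lex}0$ form a convex cone, so the condition is sufficient.

For necessity we use induction on the dimension of the span of $S$. The cone $K=\ccone(S)$ is rational: since $q=\lim_n(b+nq)/n$, it is generated by the vectors $b$ and the cones $\ccone(Q)$ of Theorem~\ref{thm:pn}(b). If $z\notin K$, one defining inequality of $K$ serves as $L$. Otherwise $z$ lies on a proper face of $K$, because the relative interior is contained in $\cone(S)$. So some integer row $\ell$ is nonnegative on $K$ and vanishes at $z$, but does not vanish on all of $S$. The PN-set $S'=S\cap\ker\ell$ has a smaller span, and $z\notin\cone(S')$. Put $\ell$ on top of a matrix for $S'$.

A proposed $L$ is checked by testing $\{x\in S\mid Lx<_{\rm lex}0\}$ for emptiness, using Lemma~\ref{lem:closure} and Theorem~\ref{thm:pn}(a).
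\end{proof}

\subsubsection{Verifying a Guess for $\INF_{\min}$}

Let $F\subseteq\N^A$ be finite, with upward closure $F\up$ in $\N^A$. Extend steps to vectors over $\N\cup\{\omega\}$ by $\omega\pm n=\omega$. Let $D$ be the set of such vectors that are above no element of $F$.

An entry that exceeds all entries in $F$ can be raised to $\omega$ without leaving $D$. Hence the set $X$ of maximal elements of $D$ is finite and computable, and every element of $D$ is below one of them.

Call $F$ \emph{closed} if no step leads from $\N^A\setminus F\up$ into $F\up$. This says that $R$ avoids a Presburger set, so it is decidable. If $F$ is closed, then no step leaves $D$, as one sees by replacing $\omega$ with large numbers.

For $E\subseteq X\times X$, let $S_E\subseteq\Z^X\times\Z^A\times\Z^E$ consist of all integer vectors that are componentwise at most some vector
\begin{equation}\label{eq:vec}
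(\one_y-\one_x,\ s-c,\ \one_{(x,y)})\quad\text{with }(x,y)\in E,\ (c,s)\in R,\ x\ge c,\ y=x-c+s .
\end{equation}
Here $\one_j$ is the unit vector for the coordinate $j$. By Lemma~\ref{lem:closure}, $S_E$ is effectively a PN-set. Let $z_E$ be $0$ on the coordinates in $X$ and $A$, and $1$ on those in $E$. Call $E$ \emph{connected} if it is nonempty and its edges form a weakly connected graph.

\begin{lem}\label{lem:cycle}
Let $F$ be closed. Then $\INF\subseteq F\up$ iff $z_E\notin\cone(S_E)$ for every connected $E$.
\end{lem}

\begin{proof}
Suppose that an infinite run starts outside $F\up$. It stays in $D$, and by Dickson's lemma it contains a segment $u\to^+u'\ge u$. Apply the rounds of this segment to some $x_0\in X$ above $u$. This gives a run $x_0\to\dots\to x_n\ge x_0$ in $D$. If some $x_i$ were strictly below an element of $D$, the remaining rounds would lead from that element to one of $D$ strictly above $x_0$, which is impossible. So all $x_i$ lie in $X$, and $x_n=x_0$.

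Let $E$ be the set of edges of this cycle. The vectors \eqref{eq:vec} of its steps add up to at least $z_E$. Subtracting the surplus from one summand shows that $z_E\in\cone(S_E)$.

Conversely, let $z_E\in\cone(S_E)$ with $E$ connected. Clearing denominators gives a finite multiset of steps whose vectors \eqref{eq:vec} add up to at least $z_E$. These steps use every edge of $E$. The $X$-part of the sum is nonnegative and its entries add up to $0$, so every vertex is entered as often as it is left. By Euler's theorem the steps can be arranged in one cycle, from some $x_0\in X$, and the sum of their effects $s-c$ is nonnegative. Replace each $\omega$ in $x_0$ with a large enough number. The resulting vector lies outside $F\up$ and can repeat these rounds forever.
\end{proof}

\begin{lem}\label{lem:inf}
One can compute $\INF_{\min}$, together with a lasso for each of its elements.
\end{lem}

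\begin{proof}
Search, by dovetailing, for a finite set $F\subseteq\N^A$ such that
\begin{enumerate}[(i)]
\item every element of $F$ has a lasso,
\item $F$ is closed, and
\item $z_E\notin\cone(S_E)$ for each of the finitely many connected $E$.
\end{enumerate}
Condition (i) is semi-decidable by enumerating sequences of rounds, (ii) is decidable, and (iii) is semi-decidable by Lemma~\ref{lem:farkas}. By Lemma~\ref{lem:cycle}, the three conditions imply $F\up=\INF$, and we output the minimal elements of $F$ with their lassos.

The search ends because $F=\INF_{\min}$ qualifies. It satisfies (i). It satisfies (ii), since predecessors of elements of $\INF$ are in $\INF$. So it satisfies (iii) by Lemma~\ref{lem:cycle}.
\end{proof}

\subsection{Characterizing ZENO}

\begin{thm}\label{thm:main}
Given a TPN, one can compute a MRUC that denotes $\ZENO$. In particular, the Zenoness Problem is decidable.
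\end{thm}

\begin{proof}
Lemma~\ref{lem:inf} yields the finitely many sets $U_{\theta,v}$. Each has a fixed number of tokens and is given by rational linear inequalities, so the MRUC $\alpha$ of Definition~\ref{def:Z} is computable. Lemma~\ref{lem:regions} gives a MRUC for $Z$, and $Z=\ZENO$ by Lemmas~\ref{lem:sound} and~\ref{lem:complete}.
\end{proof}

\section{Zenoness and Petri Net Reachability}\label{sec:reach}

This section is not needed for Theorem~\ref{thm:main}. It explains why reachability appears in our proof, although it does not appear in \cite{AMM07}.

\begin{prop}\label{prop:hard}
Reachability in ordinary Petri nets can be decided by inspecting a MRUC for the set $\ZENO$ of a single TPN.
\end{prop}

\begin{proof}
By standard reductions, assume that all arcs have weight $1$, that every transition has an input place, and that the question is whether $[p_0]$ can reach the empty marking.

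Add a place $q$, and a transition $t_0$ with input $q$ and outputs $q$ and $p_0$. For every original place $p$, add a place $\bar p$. Each transition that puts a token on $p$ now also takes one from $\bar p$, and each transition that takes a token from $p$ also puts one on $\bar p$. Label the input arcs from $q$ and from the places $\bar p$ with $(0:\infty)$, and all other arcs with $[0:0]$. We claim that the empty marking is reachable iff $\ZENO$ contains a marking with at most one token on $q$. The latter can be read off a MRUC.

Suppose that $\sigma$ leads from $[p_0]$ to the empty marking. Start with one token on $q$ and enough tokens on the places $\bar p$, and fire $t_0\sigma$ at each date $1-2^{-n}$, $n\ge1$. Each repetition returns the tokens that it took from the places $\bar p$.

Conversely, take a zeno computation from a marking with at most one token on $q$. A token put on $\bar p$ cannot be used at the same date. So at each date only finitely many tokens are put on original places, and there are only finitely many firings. Hence firings occur at infinitely many positive dates. At each of these, $t_0$ fires once, followed by a firing sequence of the original net from $[p_0]$. A token left on $p$ can never be used again, and the total number of tokens on $p$ and $\bar p$ is constant. So all but finitely many of these sequences end in the empty marking.
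\end{proof}

In \cite[Section~3.4]{AMM07}, runs with infinitely many transfers are detected by a condition called (Cond2). It asks for a cycle in the coverability graph, through a transfer, whose summed effect is nonnegative. This is not sufficient. An $\omega$ on the source of a transfer must be rebuilt after every transfer, so the cycle need not be fireable.

\begin{exa}\label{exa:gap}
Take the places $q_1,q_2,a,b,s$ and the transitions
\[
t_1:\{q_1,a\}\to\{q_1,s\},\qquad t_2:\{q_1\}\to\{q_2\},\qquad t_3:\{q_2,s\}\to\{q_2,a,b\}.
\]
The transfer transition $\mathit{Trans}$ has inputs $q_2,a$ and output $q_1$, and it moves all tokens from $s$ to $b$. Let $M_0=(1,0,\omega,\omega,0)$.

No marking below $M_0$ has an infinite run. Indeed, $t_1,t_2,t_3$ preserve the total number of tokens on $a$ and $s$, every transfer lowers it, and all runs without transfers are finite.

In the coverability graph, however, $t_1$ puts $\omega$ on $s$, and $t_1t_2t_3t_3\mathit{Trans}$ is a cycle at $M_0$. Its effect before the transfer is $(-1,1,1,2,-1)$. The formulas of \cite{AMM07} then give it the total effect $(0,0,0,1,0)$. So (Cond2) holds, and an infinite run is wrongly reported.
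\end{exa}

\section{Summary and Conclusions}

The construction of $\ZENO$ has a timed part and an untimed part. Beyond the standard backward algorithm, the timed part rests on Lemma~\ref{lem:delay}: within one time unit, it matters only whether a delay is zero. The untimed part is a termination problem whose steps are runs of an ordinary Petri net. Ordinary reachability suffices to solve it (Lemma~\ref{lem:inf}), and every solution decides ordinary reachability (Proposition~\ref{prop:hard}). Our algorithm searches for certificates, and we claim no complexity bound.

\appendix
\section{Proof of Theorem~\ref{thm:pn}}

We follow Leroux \cite{Ler11,Ler12}; the order on firing sequences is due to Jan\v{c}ar \cite{Jan90}. Fix an ordinary Petri net with places $P$, and two markings $m,m'$.

\subsection{Part (b)}
Integer matrices preserve the required form, so it suffices to treat $\Pi$. View a firing sequence $m=m_0\xrightarrow{t_1}\cdots\xrightarrow{t_k}m_k=m'$ as the word $(m_0,t_1)\cdots(m_{k-1},t_k)$. Compare letters by $\le$ on markings and equality on transitions. By Higman's lemma, every such sequence lies above one of finitely many minimal ones. Fix a minimal one, written as above.

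An \emph{insertion} is a tuple of paths
\[
m_i+r_i\xrightarrow{w_i}m_i+r_{i+1}\quad(0\le i\le k),\qquad\text{with } r_i\in\N^P \text{ and } r_0=r_{k+1}=0 .
\]
The sequences above the fixed one are exactly the words $w_0t_1w_1\cdots t_kw_k$ given by insertions. Let $Q$ be the set of Parikh vectors of the words $w_0\cdots w_k$. We show that $Q$ is a monoid and that $\ccone(Q)$ is rational.

\medskip\noindent{\bf Nesting.}
A \emph{lift} of an insertion is a tuple $e_0,\dots,e_k\in\N^P$ such that the $i$-th path visits $m_i+e_i$. Both $e_i=r_i$ and $e_i=r_{i+1}$ give lifts. Split $w_i=\alpha_i\beta_i$ at these visits. For a second insertion $(w_i')$, the words $\alpha_iw_i'\beta_i$ again form an insertion, in which the offsets $r_i$, the Parikh vectors and the chosen lifts of the two are added. So $Q$ is a monoid, and so is the set of all lifts.

Let $V_i$ be the set of markings visited by the $i$-th paths of all insertions, and let $P_i$ be the set of places that are bounded on $V_i$. Multiples of lifts are lifts, so $e_i$, $r_i$ and $r_{i+1}$ always vanish on $P_i$.

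\medskip\noindent{\bf Pumping.}
Let $p\notin P_i$. By Dickson's lemma, $V_i$ contains markings $q$ and $q+\Delta$ with $\Delta\ge0$ and $\Delta(p)>0$. Take two insertions that visit them, and split $w_i=\alpha\beta$ and $w_i'=\alpha'\beta'$ at these visits. In the insertion $(w_jw_j')_j$, replace the $i$-th path with
\begin{align*}
m_i+r_i+r_i'&\xrightarrow{\alpha'}q+\Delta+r_i\xrightarrow{\beta}m_i+r_i+r_{i+1}+\Delta\\
&\xrightarrow{\alpha}q+\Delta+r_{i+1}\xrightarrow{\beta'}m_i+r_{i+1}+r_{i+1}' .
\end{align*}
This gives a lift with $e_i(p)>0$. By adding such lifts, we obtain lifts in which every $e_i$ is arbitrarily large on all places outside $P_i$.

\medskip\noindent{\bf The cone.}
Project the $i$-th paths of all insertions to $P_i$, keeping the transition labels. They become closed walks at the projection of $m_i$, and together they form a finite strongly connected graph $G_i$.

Consider tuples $f=(f_0,\dots,f_k)$, where $f_i$ is a nonnegative real circulation on $G_i$. Let $r_i(f)\in\R^P$ be the total effect of $f_0,\dots,f_{i-1}$, and let $\pi(f)$ give the total weight of each transition. The conditions $r_i(f)\ge0$ for all $i$ and $r_{k+1}(f)=0$ define a rational cone $C$. The edge counts of any insertion lie in $C$, so $Q\subseteq\pi(C)$. We show that $\pi(C)\subseteq\ccone(Q)$, which completes the proof.

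Nesting adds edge counts, so some insertion uses all edges of all $G_i$. Hence the rational points of $C$ with all entries positive are dense in $C$. It thus suffices to treat an $f\in C$ with positive integer entries.

By Euler's theorem, $f_i$ is the edge count of a closed walk at the projection of $m_i$. Let $\gamma_i$ be its label. Choose an insertion $(\alpha_i\beta_i)$ with a lift so large outside the sets $P_i$ that each $\gamma_i$ can fire from $m_i+e_i$. Then $\gamma_i^n$ can fire from $m_i+e_i+n\,r_i(f)$, because the marking after $j\le n$ iterations is
\[
m_i+e_i+(n-j)\,r_i(f)+j\,r_{i+1}(f)\ \ge\ m_i+e_i .
\]
So $(\alpha_i\gamma_i^n\beta_i)$ is an insertion for every $n$, with offsets $r_i+n\,r_i(f)$. Its Parikh vector, divided by $n$, tends to $\pi(f)$. \qed

\subsection{Part (a)}
Let the \emph{dimension} of a set be the least $k$ such that finitely many affine spaces of dimension at most $k$ cover it. The empty set has dimension $-1$. For $b+Q$ as in (b), let
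\[
\lin(b+Q)=b+\bigl((Q-Q)\cap\ccone(Q)\bigr).
\]
This is a Presburger set, since $Q-Q$ is a subgroup of $\Z^d$. It contains $b+Q$.

\begin{lem}\label{lem:dim}
If $b+Q$ and $b'+Q'$ are disjoint subsets of a set of dimension $k$, then $\lin(b+Q)\cap\lin(b'+Q')$ has dimension less than $k$.
\end{lem}

\begin{proof}
Let $K=\ccone(Q)$ and $K'=\ccone(Q')$. A grid $b+\N q_1+\dots+\N q_j$ with linearly independent $q_i$ has dimension $j$. So $K$ and $K'$ span spaces of dimension at most $k$.

Suppose that the intersection has dimension at least $k$, and let $x$ be one of its points. The polyhedron $(b+K)\cap(b'+K')$ is the sum of a polytope and the rational cone $K\cap K'$. Its integer points therefore lie in finitely many translates of the span of $K\cap K'$. It follows that $K$, $K'$ and $K\cap K'$ have the same span, so some integer vector $u$ lies in the relative interior of both $K$ and $K'$.

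Write $x=b+q_1-q_2$ with $q_1,q_2\in Q$. For large $n$, the vector $nu-q_2$ is in the relative interior of $K$, so $j(nu-q_2)\in Q$ for some $j\ge1$. Adding multiples of $q_2$ shows that $jnu-q_2$ and $jnu$ lie in $Q$. Thus $x+iu\in b+Q$ for all positive multiples $i$ of $jn$. The same argument applies to $b'+Q'$, and a common multiple contradicts disjointness.
\end{proof}

The reachability relation is a PN-set. To see this, add for each place one transition that creates a token there and one that deletes a token, and count these transitions on firing sequences from $0$ to $0$. Creations can always be moved to the front and deletions to the end. By Lemma~\ref{lem:closure}, the sets $\Post^*(X)\cap D$ and $\Pre^*(X)\cap D$ are PN-sets whenever $X$ and $D$ are Presburger. Here $\Post^*(X)$ is the set of markings reachable from $X$.

Call a pair $(X,Y)$ of Presburger subsets of $\N^P$ a \emph{separator} if $\Post^*(X)\cap Y=\emptyset$. Suppose that its \emph{gap} $D=\N^P\setminus(X\cup Y)$ is nonempty. We enlarge the pair as follows.
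\begin{itemize}
\item Decompose $\Post^*(X)\cap D$ by (b), and let $H$ be the union of the sets $\lin(b+Q)$. Put $Y'=Y\cup(D\setminus H)$. Then $(X,Y')$ is a separator.
\item Obtain $H'$ from $\Pre^*(Y')\cap D$ in the same way. Put $X'=X\cup(D\setminus H')$. Then $(X',Y')$ is a separator.
\end{itemize}
The new gap is $D\cap H\cap H'$. The two decomposed sets are disjoint subsets of $D$, so by Lemma~\ref{lem:dim} the new gap has smaller dimension than $D$.

If $m'$ is not reachable from $m$, start with the separator $(\{m\},\{m'\})$ and repeat until the gap is empty. This shows that some Presburger set contains $m$, avoids $m'$, and is closed under firing. These three properties are decidable. Reachability is therefore decided by searching in parallel for such a set and for a firing sequence from $m$ to $m'$. \qed

\end{document}
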